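\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\L{{\mathcal L}}
\def\l{\lambda}
\def\p{\partial}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{On a residue identity for the isomonodromic tau-function\\ of rational and elliptic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Kokotov--Korotkin--Strachan formulae for the isomonodromic
tau-function of Hurwitz Frobenius manifolds of genus zero and one, for arbitrary ramification
over infinity and any primary differential. Each equation defining the tau-function is
shown to be the residue theorem for one explicit differential. No projective connections,
Schwarzian derivatives or Dirichlet integrals are needed.
\end{abstract}

\section{Introduction}

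A monodromy preserving deformation of a linear differential system carries a closed 1-form,
and the primitive of this form is the logarithm of a tau-function. In Dubrovin's theory
\cite{D} every semisimple Frobenius manifold gives such a deformation, with the canonical
coordinates as parameters. The resulting function $\tau_I$ is the main ingredient of the
genus one free energy: by \cite{DZ} the $G$-function of the manifold is
\begin{equation}\label{G}
G=\log\tau_I-\tfrac1{24}\log J,
\end{equation}
where $J$ is the Jacobian of the flat coordinates with respect to the canonical ones.

For Hurwitz spaces of rational or elliptic functions, $\tau_I$ is an explicit product over
the critical points and poles of the function. This is the main theorem of Kokotov and
Strachan \cite[Theorem 2]{KS}. In section 2 it is proved directly from the definition of
$\tau_I$, using only the residue theorem and textbook properties of Jacobi's theta-function.
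Section 3 records the $G$-function and checks one example in each genus. Section 4 compares the
argument with the earlier one.

\section{The isomonodromic tau-function}

The formulae in question were found by Kokotov and Korotkin \cite{KK1,KK2}, in two stages.
One stage identifies the derivatives of $\log\tau_I$ with values of the Bergman projective
connection. The other integrates the resulting system by varying a regularized Dirichlet
integral. Their extension to higher genus \cite{KK3} follows the same plan; see \cite{K} for a
survey. Kokotov and Strachan \cite{KS} kept the first stage and replaced the second by a
holomorphic calculation with Schwarzian derivatives. Theirs is the simplest earlier proof known to us.

\medskip

The proof below does not pass through the projective connection, so both stages disappear.
Several of its ingredients are old. Lemma \ref{var} is essentially Rauch's formula with its usual
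proof (cf.\ \cite[Lecture 5]{D}, \cite[Lemma 1]{KK2}). Eliminating diagonal derivatives by means of the
unit vector field is standard in work on the $G$-function, as is summing over critical points by
residues; see \cite{DZ} and especially \cite[(2.12) and Remark 2.6]{DLZ}. The logarithmic derivative
$p''/p'$ of the covering map's derivative is already used in \cite{KS}. What we believe to be new is the
differential (\ref{Omega}), whose residues supply all the terms of the theorem at once.

\subsection{Preliminaries}

\subsubsection{Hurwitz spaces and primary differentials}

A point of $H_{g,N}(k_1,\dots,k_l)$ is represented by a meromorphic function $p$ of degree $N$ on a
compact Riemann surface $\L$ of genus $g$. It has poles $\infty_1,\dots,\infty_l$ of orders
$k_1,\dots,k_l\ge1$, and $dp$ has simple zeros $P_1,\dots,P_M$. The critical values
$\l_m=p(P_m)$ are distinct and serve as local coordinates; we write $\p_m=\p/\p\l_m$.
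Throughout, $g$ is $0$ or $1$, and for $g=1$ the surface is marked by a canonical pair of cycles $a,b$.
At $P_m$ and $\infty_s$ we use the local parameters
\[
x_m=(p-\l_m)^{1/2},\qquad \zeta_s=p^{-1/k_s}.
\]

Let $\phi$ be a differential on $\L$, depending holomorphically on the $\l_m$, whose only singularities are poles
at the points $\infty_s$. Call $\phi$ {\it admissible} if its principal parts in the
parameters $\zeta_s$ and, for $g=1$, its $a$-period are independent of the $\l_m$. For $g=1$ we
also allow $\phi$ to gain a constant multiple of $dp$ when continued along $b$.
Dubrovin's primary differentials \cite[Lecture 5]{D} are defined by prescribing exactly
these data, so all of them are admissible.

\subsubsection{Definition of the tau-function}

Put $\phi_m=(\phi/dx_m)(P_m)$. The Frobenius structure given by a primary differential $\phi$
is defined where all $\phi_m\neq0$, and its metric is
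\[
\sum_m\Res_{P_m}\frac{\phi^2}{dp}\,(d\l_m)^2=\frac12\sum_m\phi_m^2\,(d\l_m)^2 .
\]
The rotation coefficients are therefore $\gamma_{mn}=\p_n\phi_m/\phi_n$ for $m\ne n$. The
isomonodromic tau-function is defined by
\begin{equation}\label{def}
\p_n\log\tau_I=H_n:=\frac12\sum_{m\ne n}(\l_n-\l_m)\gamma_{mn}^2,\qquad n=1,\dots,M.
\end{equation}

\begin{remark}{\rm
Equations (\ref{def}) determine $\tau_I$ locally up to a constant factor. The choice of branches of
roots affects only this factor in what follows.}
\end{remark}

\subsubsection{The uniformizing coordinate and the kernel}

If $g=0$, let $z:\L\to{\mathbb P}^1$ be the isomorphism with $z=p^{1/k_1}+o(1)$ at $\infty_1$,
and put $S=\{2,\dots,l\}$. If $g=1$, let $z$ identify $\L$ with
${\mathbb C}/({\mathbb Z}+\sigma{\mathbb Z})$, where $\oint_adz=1$ and $\oint_bdz=\sigma$, and put
$S=\{1,\dots,l\}$. In both cases $dz$ is admissible. For $m=1,\dots,M$ and $s\in S$ set
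\[
z_m=z(P_m),\qquad f_m=\frac{dz}{dx_m}(P_m),\qquad
y_s=z(\infty_s),\qquad h_s=\frac{dz}{d\zeta_s}(\infty_s).
\]
The numbers $f_m$ and $h_s$ are non-zero. We regard $p$ as a function of $z$. Since
$p-\l_m=x_m^2$,
\begin{equation}\label{second}
p''(z_m)=2/f_m^2 .
\end{equation}

Define an even function $K$ by
\[
K(u)=u^{-2}\quad(g=0),\qquad\qquad K(u)=-(\log\theta)''(u)\quad(g=1).
\]
Here $\theta(u)=\vartheta_1(\pi u\,|\,\sigma)$ is the odd Jacobi theta-function. It vanishes only
at the lattice points, to first order, and satisfies \cite[Chapter 21]{WW}
\begin{gather*}
\theta(u+1)=-\theta(u),\qquad \theta(u+\sigma)=-e^{-\pi i\sigma-2\pi iu}\theta(u),\\
\theta''=4\pi i\,\p_\sigma\theta,\qquad \theta'(0)=2\pi\eta(\sigma)^3,
\end{gather*}
where $\eta$ is Dedekind's function. By the first line, for $g=1$ the function $K$ is elliptic and
$K(u)\,du$ has $a$-period $0$ and $b$-period $2\pi i$. By the second line,
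\begin{equation}\label{K}
K(u)=\frac1{u^2}+c+O(u^2),\qquad
c=\begin{cases}0,&g=0,\\[2pt]
-\dfrac{\theta'''(0)}{3\theta'(0)}=-4\pi i\,\dfrac{d\log\eta}{d\sigma},&g=1.\end{cases}
\end{equation}

\subsection{Calculation of $\tau_I$}

\subsubsection{Variational formulae}

\begin{lemma}\label{var}
For every primary differential, all $m\ne n$ and all $s\in S$,
\begin{gather}
\gamma_{mn}=\tfrac12f_mf_nK(z_m-z_n),\qquad
\p_n\log f_m=\tfrac12f_n^2K(z_m-z_n),\label{v1}\\
\p_n\log h_s=\tfrac12f_n^2K(y_s-z_n),\qquad
\p_n\sigma=\pi if_n^2\quad(\text{if }g=1).\label{v2}
\end{gather}
Moreover
\begin{equation}\label{v3}
\p_n\log f_n=-\sum_{m\ne n}\p_m\log f_n .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\phi$ be admissible and let $\dot\phi$ be its derivative with respect to
$\l_n$ at fixed $p$. This differential is single-valued, because the derivative of $dp$ is zero.
The parameters $\zeta_s$ and $x_m$ ($m\neq n$) are fixed together with $p$, so expansions in them are
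differentiated coefficient by coefficient. As the principal parts of $\phi$ are constant,
$\dot\phi$ is holomorphic away from $P_n$. Near $P_n$ we have
$\phi=d(\phi_nx_n+O(x_n^2))$ and $\dot x_n=-1/(2x_n)$, so
\[
\dot\phi=d\Big(-\frac{\phi_n}{2x_n}+\text{holomorphic}\Big)
=d\Big(-\frac{\phi_nf_n}{2(z-z_n)}+\text{holomorphic}\Big).
\]
If $g=1$, represent $a$ and $b$ by contours whose images under $p$ do not move. The periods of
$\dot\phi$ are then the derivatives of those of $\phi$; in particular $\oint_a\dot\phi=0$. Hence
\[
\dot\phi=\tfrac12\phi_nf_nK(z-z_n)\,dz,
\]
since the two sides differ by a holomorphic differential, with zero $a$-period if $g=1$.
Evaluation at $P_m$ gives the formula for $\gamma_{mn}$. Taking $\phi=dz$ and evaluating at $P_m$,
evaluating at $\infty_s$ and integrating over $b$ gives the rest of (\ref{v1}) and (\ref{v2}).

Finally, the flow of $\sum_m\p_m$ is $p\mapsto p+\varepsilon$. It preserves $\L$ and $x_n$, and
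changes $z$ at most by an additive constant. Thus it preserves $f_n$, which is (\ref{v3}). $\square$

\subsubsection{The main theorem}

\begin{theorem}[\cite{KK2,KS}]\label{main}
For any primary differential, the isomonodromic tau-function of $H_{g,N}(k_1,\dots,k_l)$ is
\begin{align}
\tau_I&=\left\{\frac{\prod_{m=1}^Mf_m}{\prod_{s=2}^lh_s^{k_s+1}}\right\}^{1/24}
&&\text{if }g=0,\label{t0}\\
\tau_I&=\frac1{\eta(\sigma)}\left\{\frac{\prod_{m=1}^Mf_m}{\prod_{s=1}^lh_s^{k_s+1}}\right\}^{1/24}
&&\text{if }g=1.\label{t1}
\end{align}
\end{theorem}

\subsubsection{Proof of the main theorem}

To treat the two cases together, put $\eta=1$ when $g=0$. Fix $n$, write $u=z-z_n$, and consider
the meromorphic differential on $\L$
\begin{equation}\label{Omega}
\Omega=\frac{f_n^2}{2}\,K(u)\,\frac{p''-p''(z_n)+12(p-\l_n)K(u)}{p'}\,dz .
\end{equation}
Its poles lie among the points $P_m$ and $\infty_s$. We compute the residues.

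\medskip
\noindent{\it The points $P_m$, $m\ne n$.} Here $p'$ has a simple zero and the numerator is regular.
With $K_{mn}=K(z_m-z_n)=K_{nm}$, equations (\ref{second}) and (\ref{v1}) give
\begin{align*}
\Res_{P_m}\Omega&=\tfrac12f_n^2K_{mn}-\tfrac12f_m^2K_{mn}+3(\l_m-\l_n)f_m^2f_n^2K_{mn}^2\\
&=\p_n\log f_m-\p_m\log f_n-12(\l_n-\l_m)\gamma_{mn}^2 .
\end{align*}
By (\ref{v3}) and (\ref{def}) these residues add up to
\begin{equation}\label{r1}
\sum_{m\ne n}\Res_{P_m}\Omega=\sum_{m=1}^M\p_n\log f_m-24H_n .
\end{equation}

\medskip
\noindent{\it The points $\infty_s$.} For $s\in S$ the functions $1/p'$ and $(p-\l_n)/p'$ are regular
at $y_s$, while $p''/p'$ has a simple pole with residue $-(k_s+1)$. By (\ref{v2}),
\begin{equation}\label{r2}
\Res_{\infty_s}\Omega=-(k_s+1)\,\p_n\log h_s .
\end{equation}
When $g=0$ there remains $\infty_1$, where $z=\infty$ and $p\sim z^{k_1}$. There the quotient by $p'$ in
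(\ref{Omega}) is bounded and $K(u)=O(z^{-2})$, so the residue is zero.

\medskip
\noindent{\it The point $P_n$.} Write $p-\l_n=\sum_{j\ge2}a_ju^j$. Since $j(j-1)+12-6j=(j-3)(j-4)$
and $p''(z_n)=2a_2$,
\begin{equation}\label{key}
p''-p''(z_n)+\frac{12(p-\l_n)}{u^2}-\frac{6p'}{u}=\sum_{j\ge3}(j-3)(j-4)\,a_ju^{j-2}=O(u^3).
\end{equation}
Together with (\ref{K}) and $(p-\l_n)/p'=u/2+O(u^2)$, this gives
\[
\Omega=\frac{f_n^2}2\Big(\frac1{u^2}+c+O(u^2)\Big)\Big(\frac6u+6cu+O(u^2)\Big)du .
\]
Hence, by (\ref{K}) and (\ref{v2}),
\begin{equation}\label{r3}
\Res_{P_n}\Omega=6cf_n^2=-24\,\p_n\log\eta .
\end{equation}

\medskip
The residues (\ref{r1}), (\ref{r2}) and (\ref{r3}) sum to zero, that is,
\[
24H_n=\p_n\Big(\sum_{m=1}^M\log f_m-\sum_{s\in S}(k_s+1)\log h_s-24\log\eta\Big).
\]
This holds for every $n$, so the functions (\ref{t0}) and (\ref{t1}) solve (\ref{def}). $\square$

\begin{remark}{\rm
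Identity (\ref{key}) is the classical trapezoidal rule with its first Euler--Maclaurin correction,
\[
\int_{z_n}^zF\,dz=\frac u2\big(F(z)+F(z_n)\big)-\frac{u^2}{12}\big(F'(z)-F'(z_n)\big)+O(u^5),
\]
applied to $F=p'$. Thus the exponent $\frac1{24}$ is the product of the coefficient $\frac1{12}$ in this
rule and the factor $\frac12$ in (\ref{def}).}
\end{remark}

\section{The $G$-function and examples in genus 0 and 1}

Up to a constant factor, $J=\prod_m\phi_m$. Theorem \ref{main} and (\ref{G}) therefore recover the formula of
\cite{KK2},
\[
G=-\log\eta-\frac1{24}\sum_{s\in S}(k_s+1)\log h_s-\frac1{24}\sum_{m=1}^M\log\frac{\phi}{dz}(P_m),
\]
where again $\eta=1$ for $g=0$. The last sum vanishes when $\phi=dz$.

\medskip
\noindent{\bf Example.} On $H_{0,2}(1,1)$ we have $p=z+h/(z-y)$, so that $h_2=h$,
$z_{1,2}=y\pm\sqrt h$, $f_{1,2}^2=\pm\sqrt h$ and $\l_1-\l_2=4\sqrt h$. Formula (\ref{t0}) gives
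$\tau_I={\rm const}\cdot(\l_1-\l_2)^{-1/8}$. This agrees with (\ref{def}), since (\ref{v1}) gives
$\gamma_{12}^2=-\frac14(\l_1-\l_2)^{-2}$.

\medskip
\noindent{\bf Example.} On $H_{1,2}(2)$ we have $p=h_1^2\wp(z)+t$. The product of the values of $\wp''$
at the three half-periods is a constant multiple of the discriminant, hence of $\eta^{24}$. By
(\ref{second}) and (\ref{t1}), $\tau_I^{-48}={\rm const}\cdot h_1^{12}\eta^{72}$, as in the example in
\cite[section 4]{KS}.

\section{Comments}

Both the present proof and that of \cite{KS} use the variational formulae (\ref{v1}) and (\ref{v2}).
The proof in \cite{KS} needs three further ingredients:
\begin{itemize}
\item the theorem of \cite{KK2} that $24H_n$ is the value of the Bergman projective connection at $P_n$,
which is proved by varying the Bergman kernel itself and studying it under translations and dilations;
\item a formula for the diagonal derivative $\p_n\log f_n$ in terms of that connection and the third
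derivative of $z$ with respect to $x_n$;
\item the comparison of the Bergman and Wirtinger connections, followed by a calculation with the chain
rule for the Schwarzian derivative and series expansions relating $z$ and $x_n$.
\end{itemize}
Here these are replaced by the translation invariance (\ref{v3}) and the residues of $\Omega$. The reason for the saving
is visible in (\ref{key}). Evaluated separately, $H_n$ and the derivative of $\log\prod_mf_m$ are
nonlinear expressions involving $a_2$, $a_3$ and $a_4$, which must be found and then matched. In $\Omega$ the
terms are combined before dividing by $p'$. The cancellation is then linear in $p$ and can be
checked on monomials.

The compatibility of the system (\ref{def}) and its independence of the primary differential were not
assumed; both follow from the proof. On the other hand, the argument uses the fact that $dz$ has no
zeros. As it stands it therefore does not give the higher genus formula of \cite{KK3}.

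\end{document}
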